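\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,fullpage,times,microtype}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{assu}[thm]{Assumption}

\newcommand{\B}{\mathbb{B}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mcV}{\mathcal{V}}
\newcommand{\mcW}{\mathcal{W}}
\newcommand{\mcY}{\mathcal{Y}}
\newcommand{\bs}{{\bar{s}}}
\newcommand{\et}{{\mathrm{\acute{e}t}}}
\newcommand{\Nis}{\mathrm{Nis}}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\Berk}{\mathrm{Berk}}
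\newcommand{\Et}{\mathrm{Et}}
\newcommand{\RigSm}{\mathrm{RigSm}}
\newcommand{\Sh}{\mathbf{Sh}}
\newcommand{\catD}{\mathbf{D}}
\newcommand{\RigH}{\mathbf{RigH}}
\newcommand{\RigSH}{\mathbf{RigSH}}
\newcommand{\RigDA}{\mathbf{RigDA}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}

\begin{document}
\title{The Berkovich realization over a rigid analytic base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that effective rigid analytic motives have a maximal Artin quotient over every rigid analytic space. It commutes with tensor products and with arbitrary base change, and its stalks are computed by the topological spaces underlying the geometric fibers. For the Nisnevich topology this holds unstably, hence with any coefficients. For the \'etale topology it holds rationally and fails integrally. This extends a theorem of Vezzani on rational \'etale motives over a field.
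\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The topological space that Berkovich attaches to a variety over a non-archimedean field $K$ sees only a small part of its cohomology. Vezzani \cite[Theorem 1.2]{vezz} characterized this part in the language of Ayoub's rigid analytic motives \cite{ayoub-rig}. If $\Lambda$ is a $\Q$-algebra, the inclusion of Artin motives in $\RigDA^{\eff}_{\et}(K,\Lambda)$ has a left adjoint. It sends the motive of a smooth quasi-compact $X$ to the singular chain complex of $|X_C|_{\Berk}$ with its Galois action, where $C$ is a completed separable closure of $K$.

This statement has two restrictions. The coefficients are rational, so that torsion classes and homotopy groups of Berkovich spaces are lost. Also, the base is a point, while Ayoub, Gallauer and Vezzani \cite{agv} have since developed the theory of motives over any rigid analytic space. We remove both restrictions.

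For a rigid analytic space $S$, let $\Sh(S)$ be the $\infty$-category of Nisnevich sheaves of homotopy types on the category $\Et/S$ of \'etale $S$-spaces. Let $\RigH(S)$ be the $\infty$-category of $\B^1$-invariant Nisnevich sheaves on the category $\RigSm/S$ of smooth $S$-spaces. The inclusion $\iota$ of $\Et/S$ in $\RigSm/S$ induces a functor $\iota^*$ between them. We say that a homotopy type $P$ \emph{has the shape} of a topological space $T$ if $\Map(P,A)\cong\Gamma(T,A)$ naturally in the truncated homotopy type $A$, where the right hand side denotes the sections of the constant sheaf. This condition determines $P$. Our main result is the following (see Theorem \ref{main} and Proposition \ref{stalks}).

\begin{thm}\label{introA}
Let $S$ be any rigid analytic space. The functor $\iota^*\colon\Sh(S)\to\RigH(S)$ is fully faithful and has a left adjoint $\Pi_S$ with the following properties.
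\begin{enumerate}[(i)]
\item It preserves finite products and compact objects, and $\Pi_T\circ g^*\cong g^*\circ\Pi_S$ for every morphism $g\colon T\to S$.
\item Let $X$ be smooth over $S$ and let $\bs=\Spa(C,C^+)\to S$ be a geometric point. The stalk $\Pi_S(X)_{\bs}$ has the shape of the fiber of $|X\times_S\bs|$ over the closed point of $\bs$. If $\bs$ has rank one and $X_C=X\times_S\bs$ is affinoid or proper, then
$$\Pi_S(X)_{\bs}\cong\Sing|X_C|_{\Berk}.$$
\item Let $S=\Spa K$ and let $X$ be smooth, quasi-compact and quasi-separated. The value of $\Pi_S(X)$ on a finite separable extension $L/K$ has the shape of the fixed locus of $\Gal(K^{\mathrm{sep}}/L)$ in $|X_C|_{\Berk}$.
\end{enumerate}
\end{thm}

The space $S$ need not be noetherian, finite-dimensional or defined over a field. For example, it can be perfectoid. With coefficients, we call \emph{Artin motives} the objects in the essential image of $\iota^*$, and we obtain the following (see Corollary \ref{coeff}, Theorem \ref{etale} and Proposition \ref{sharp}).

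\begin{thm}\label{introB}
Let $S$ be any rigid analytic space. Let $M$ be an object of $\RigSH^{\eff}_{\Nis}(S,\Lambda)$ with $\Lambda$ any commutative ring spectrum, or of $\RigDA^{\eff}_{\et}(S,\Lambda)$ with $\Lambda$ a $\Q$-algebra. There is an initial map $M\to\omega_0M$ to an Artin motive. The functor $\omega_0$ is symmetric monoidal, commutes with arbitrary base change, and sends the motive of a smooth $X$ to $\iota^*\Lambda[\Pi_S(X)]$.

If $S=\Spa C$ with $C$ algebraically closed of residual characteristic exponent $p$, and $\Lambda$ is a $\Z[1/p]$-algebra, then the \'etale functor $\iota^*$ has a left adjoint if and only if $\Lambda$ is the product of a $\Q$-algebra and a ring killed by a positive integer.
\end{thm}

Both theorems come from a smooth base change theorem with no condition on the coefficients (Theorem \ref{sbc}). For $f$ smooth, the pullback $f^*$ of sheaves on the \emph{small} Nisnevich sites has a left adjoint, which commutes with base change.

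The closest earlier result is \cite{vezz}. Its algebraic counterpart over a field is due to Ayoub and Barbieri-Viale \cite{ayoub-bv}. Over a base, the rigidity theorems of \cite{bamb-vez} and \cite{agv} identify \'etale motives with \'etale sheaves when the coefficients are torsion and prime to the residue characteristics. Over a trivially valued field with resolution of singularities, Molokov and Vologodsky \cite{mol-vol} identify the integral cohomology of Berkovich spaces with cdh cohomology. Over a field, the finiteness and K\"unneth properties in Theorem \ref{introA} have topological predecessors in the work of Berkovich \cite{berk-contr} and Hrushovski--Loeser \cite{hl}.

As in the classical proof of smooth base change \cite[XV--XVI]{sga4}, we reduce to relative curves. Over a point, analytic curves are locally trees: see \cite{berkovich}, and \cite{hub-tem} for valuations of higher rank. We prove a version of this fact in families, using Temkin's stable modification theorem \cite{temkin}. The averaging over Galois groups, which requires rational coefficients in \cite{vezz}, is replaced by the contractibility of the fixed locus of a group acting on a finite tree. Berkovich's local contractibility theorem is needed only to pass from shapes to singular complexes.

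Section \ref{fibers} contains preliminaries, and Section \ref{curves} describes the local structure of relative curves. We construct $\Pi_S$ in Section \ref{artq} and compute its stalks in Section \ref{berk}. Section \ref{etsec} deals with the \'etale topology.

\section{The geometric fibers of a rigid analytic space}\label{fibers}

\begin{assu}
Rigid analytic spaces are those of Fujiwara--Kato \cite{fk}, as used in \cite[Section 1]{agv}. We abbreviate ``quasi-compact and quasi-separated'' to qcqs. Sheaves take values in homotopy types and are not assumed to be hypercomplete, unless otherwise stated. Rings are commutative, and connected spaces are non-empty.
\end{assu}

A \emph{rigid point} is a space $s=\Spa(L,L^+)=\Spf(L^+)^{\rig}$, where $L$ is a complete non-trivially valued field and $L^+$ is an open bounded valuation subring. It is \emph{henselian} if $L^+$ is henselian, and \emph{geometric} if $L$ is algebraically closed. For $s$ henselian, $G_s$ denotes the absolute Galois group of $L$, and $\bs$ the geometric point given by a completed separable closure. The \emph{center} of a map $s\to S$ is the image of the closed point.

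We recall the following foundational facts from \cite[Chapter II]{fk} and \cite[Sections 1.3 and 1.4]{agv}. For (ii), see in particular \cite[Corollary 1.4.20]{agv}.

\begin{prop}\label{recall}
\begin{enumerate}[(i)]
\item If $X$ is qcqs, then $|X|$ is spectral, and it is the limit of the spaces underlying the formal models of $X$. The generizations of $x\in|X|$ form a chain. It underlies a rigid point $X_x$, the limit of the open neighborhoods of $x$. Generizations lift along all morphisms.
\item (Continuity.) Let $A$ be the completed colimit of a filtered system of adic rings $A_i$. Let $X_0$ be qcqs over $\Spf(A_0)^{\rig}$, with base changes $X_i$ and $X$. Then $|X|=\varprojlim|X_i|$. The category of qcqs \'etale $X$-spaces is the colimit of those of the $X_i$, compatibly with covers. If $X_0$ is affinoid, affinoid objects descend to affinoid objects.
\item The henselian [resp.\ geometric] points $\Spa(L,L^+)\to S$ define a conservative family of stalk functors on Nisnevich [resp.\ \'etale] sheaves of sets. The \'etale neighborhoods of such a point have a limit in the sense of (ii). It is the henselian point given by the completion of the separable closure in $L$ of the completed residue field of the center.
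\item A smooth morphism is locally \'etale over a relative polydisc. An \'etale morphism is, locally on source and target, an open immersion followed by a finite \'etale map.
\end{enumerate}
\end{prop}

The last assertion reduces by continuity to the case where the target is a rigid point, which is \cite[Lemma 2.2.8]{huber}. It implies that an \'etale map of qcqs spaces has finite discrete fibers. Such a map also preserves constructible sets, and is therefore open. Indeed, one reduces to a finite Galois cover, where the preimage of the image of a set is the union of its translates.

For $A$ truncated, we will use freely that $\Gamma(-,A)$ turns cofiltered limits of spectral spaces along spectral maps into colimits, and likewise for compact Hausdorff spaces. We also have $\Gamma(T,A)=A$ if $T$ is irreducible. The same holds for $R\Gamma(-,\Q)$.

\begin{dfn}
For a morphism $X\to S$ and a geometric point $\bs\to S$, we denote by $|X|_{\bs}$ the closed subspace of $|X\times_S\bs|$ lying over the closed point of $\bs$.
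\end{dfn}

\begin{dfn}
An \emph{excision square} $(U,Y'\to Y)$ consists of an \'etale map $Y'\to Y$ of qcqs spaces and a quasi-compact open $U\subset Y$, such that each geometric point of $Y$ with center outside $U$ lifts uniquely to $Y'$. Its fourth corner is $U'=U\times_YY'$.
\end{dfn}

Excision squares are stable under base change. They include the covers by two quasi-compact opens, and the generic fibers of the elementary Nisnevich squares of qcqs formal schemes. The Nisnevich topology on qcqs spaces is generated by the Nisnevich covers of formal models. So, by the Morel--Voevodsky criterion \cite[Theorem 3.7.5.1]{sag}, a presheaf on qcqs spaces is a Nisnevich sheaf if and only if it sends $\emptyset$ to a point and these generic fibers to cartesian squares. In particular, it is sufficient that it do so for all excision squares.

\begin{lem}\label{chains}
Let $e\colon Y\to s$ be a qcqs \'etale space over a rigid point. Every closed subset $Z$ of $|Y|$ is a finite disjoint union of irreducible spaces. If $Z$ is the preimage of the closure of a point $\eta$, their generic points are the points of $e^{-1}(\eta)$.
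\end{lem}

\begin{proof}
A valuation has finitely many extensions to a finite field extension. So $|Y|$ is a finite union of chains, by Proposition \ref{recall}(iv), and $Z$ has finitely many irreducible components. If two of them meet, their generic points are comparable, hence equal. The last claim holds since $e$ lifts generizations and has discrete fibers.
\end{proof}

\begin{prop}\label{descent}
Let $\bs$ be a geometric rigid point and let $A$ be a truncated homotopy type. On rigid analytic spaces over $\bs$, the presheaves $X\mapsto\Gamma(|X|_{\bs},A)$ and $X\mapsto R\Gamma(|X|_{\bs},\Q)$ send excision squares to cartesian squares. The first is a Nisnevich sheaf and the second is an \'etale hypersheaf.
\end{prop}

\begin{proof}
Both satisfy descent for open covers. Let $e\colon Y'\to Y$ be an \'etale map of qcqs spaces, and consider the truncated sheaf $N\mapsto\Gamma(|Y'\times_YN|_{\bs},A)$ on $|Y|$. Its stalk at $y$ is a point unless $y\in|Y|_{\bs}$. In that case, let $\eta$ be the generic point of $|Y_y|\cap|Y|_{\bs}$. By Lemma \ref{chains} the stalk is $\Map(e^{-1}(\eta),A)$. The same computation applies to $\Q$.

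For an excision square, the fibers of the four corners over $\eta$ form a homotopy pushout of finite sets. Indeed, if $\eta\in U$ then $U\to Y$ and $U'\to Y'$ induce bijections on these fibers, and otherwise $Y'\to Y$ and $U'\to U$ do. This proves the first claim.

If $e$ is a torsor under a finite group $G$, then $G$ acts transitively on $e^{-1}(\eta)$. Taking $G$-invariants is exact over $\Q$ and commutes with stalks, so the second presheaf satisfies descent along $e$. Open covers and such torsors generate the \'etale topology. Indeed, by Proposition \ref{recall}(iv), any \'etale cover is refined, locally on the target $N$, by a surjection $O\to N$ with $O$ open in a finite \'etale $N$-space. A torsor dominating the latter is covered by the translates of the preimage of $O$. Thus the second presheaf is an \'etale sheaf. It is a hypersheaf since it has no cohomology in negative degrees.
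\end{proof}

\section{The local structure of relative curves}\label{curves}

\begin{assu}
In this section $S$ is qcqs and $q\colon\B^1_S\to S$ is the projection. A \emph{curve} is a qcqs \'etale $\B^1_S$-space.
\end{assu}

\begin{dfn}
A curve $Y$ is \emph{tree-like} if $H^1(|Y|_{\bs},\Q)=0$ for all geometric points $\bs$ of $S$. It is \emph{elementary} if it has an $S$-morphism to a qcqs \'etale $S$-space $V$ such that $R\Gamma(|Y|_{\bar v},\Q)=\Q$ for all geometric points $\bar v$ of $V$.
\end{dfn}

Both notions are stable under base change and finite disjoint unions. Our goal is to show that every curve has an \emph{open} cover by tree-like curves. We first produce an \'etale cover by elementary ones.

Let $\bs=\Spa(C,C^+)$ be a geometric point and let $k$ be the residue field of $C^+$. A \emph{modification} will mean a proper map of flat $C^+$-schemes of finite presentation which is invertible over $C$. Since $\Spec C^+$ has no non-trivial alteration, the following is a special case of \cite[Theorem 1.5]{temkin}.

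\begin{prop}[Temkin]\label{temkin}
Let $\mcY$ be a flat $C^+$-scheme of finite presentation and pure relative dimension one, with smooth generic fiber. There is a modification $\mcY'\to\mcY$ with $\mcY'$ semistable over $C^+$.
\end{prop}

For $0\neq a\in C^+$ we let $\mcP_a$ be the conic $uv=az^2$ in $\mathbb{P}^2_{C^+}$. It is a normal scheme, and it contains $\mcA_a=\Spec C^+[u,v]/(uv-a)$ as an open subscheme.

\begin{lem}\label{acyclic}
Let $\mcW\to\mcP_a$ be \'etale, separated and quasi-compact. Suppose that $\mcW_k$ is connected and has at most one singular point, and put $W=\widehat{\mcW}^{\rig}$. Then $|W|_{\bs}$ has Krull dimension at most one, and $R\Gamma(|W|_{\bs},\Q)=\Q$.
\end{lem}

\begin{proof}
For a semistable modification $\mcP'\to\mcP_a$ put $\mcW'=\mcW\times_{\mcP_a}\mcP'$. These schemes are cofinal among the modifications $\mcV\to\mcW$. Indeed, by flattening \cite[I.5.2.2]{rg} and Proposition \ref{temkin}, we can choose $\mcP'$ over which the strict transform $\mcV'$ of $\mcV$ is flat. As $\mcW'$ is \'etale over $\mcP'$, the map $\mcV'\to\mcW'$ is then a flat modification, hence an isomorphism. Admissible blow-ups are cofinal as well \cite[I.5.7.12]{rg}. Therefore
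$$|W|_{\bs}=\varprojlim|\mcW'_k|.$$
This gives the bound on the dimension.

The curve $\mcP'_k$ is connected, nodal and of arithmetic genus zero, so it is a tree of projective lines. As $\mcP_a$ is normal, Zariski's theorems show that $\mcP'\to\mcP_a$ has connected fibers and is invertible wherever they are finite. So $\mcP'_k$ arises from $\mcP_{a,k}$ by attaching trees of lines at finitely many smooth points, and possibly inserting one between the two branches at the node. The same description applies to the \'etale base change $\mcW'_k\to\mcW_k$.

Now $\mcW_k$ is either smooth and irreducible, or the union of two smooth irreducible curves meeting at one point. Hence $\mcW'_k$ has smooth components, and its dual graph is a tree. The Mayer--Vietoris sequence for closed covers gives $R\Gamma(|\mcW'_k|,\Q)=\Q$, and we pass to the limit.
\end{proof}

Since $\mcP_1\cong\mathbb{P}^1$, the disc $\B^1_S$ and the circle $\T_S=\{|t|=1\}$ are elementary, with $V=S$.

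\begin{prop}\label{elem}
Every curve $Y$ has an \'etale cover by an elementary curve.
\end{prop}

\begin{proof}
By quasi-compactness, it suffices to find an elementary curve \'etale over $Y$ whose image contains a given point $y$. Let $\bs=\Spa(C,C^+)$ be the strict localization of $S$ at the image of $y$, and let $\bar y\in|Y|_{\bs}$ lie over $y$. Write $\bs$ as the limit of \'etale neighborhoods $V=\Spf(A_V)^{\rig}$, with a common generator $\varpi$ of their ideals of definition.

\emph{Step 1: a chart over $\bs$.} An affinoid neighborhood of $\bar y$ in $Y\times_S\bs$ is defined over the disc by polynomial equations with invertible Jacobian \cite[1.7.1--1.7.3]{huber}. It is therefore of the form $\widehat{\mcY}^{\rig}$ with $\mcY$ as in Proposition \ref{temkin}, and we can take $\mcY$ semistable. By the local structure of semistable curves \cite[Tag 0CBY]{stacks}, there is an affine scheme $\mcW$ which is \'etale over $\mcY$ and over some $\mcA_a$, and has a point $w$ over the specialization of $\bar y$. Here $a\neq0$ because the generic fiber is smooth. Then $W=\widehat{\mcW}^{\rig}$ is \'etale over $Y\times_S\bs$, and $\bar y$ lifts to a point of $W$ specializing to $w$.

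Choose a closed point $w_0$ of $\mcW_k$ in the closure of $w$. Each closed point of $\mcA_{a,k}$ lies on a section, and $C^+$ is strictly henselian. So $\mcW$ has a section $\sigma$ through $w_0$. The subscheme $\{u=v=0\}$ of $\mcW$ is affine and \'etale over $C^+/a$. If it contains $w_0$, it is the disjoint union of a copy of $\Spec C^+/a$ through $w_0$ and another closed subscheme $D$. Otherwise, we let $D$ be all of it. Let $\mcW^0$ be the union of those connected components of the fibers of $\mcW\setminus D$ which meet $\sigma$. By \cite[Tag 055K]{stacks} it is a quasi-compact open subscheme. It contains $w$, and its geometric fibers are connected with at most one singular point.

\emph{Step 2: approximating the coordinate.} After multiplying $a$ and $v$ by a unit of $C^+$ and shrinking $V$, we can assume that $a$ comes from $A_V$ and divides a power of $\varpi$ there. Then $u$ identifies the generic fiber of $\Spf A_V\langle u,v\rangle/(uv-a)$ with the open subspace $\{|a|\leq|u|\}$ of $\B^1_V$.

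By continuity, $W$ descends to an affinoid $W_V$ \'etale over $Y\times_SV$. The functions coming from the various $W_V$ are dense in $\mcO(W)$. So, for $V$ small, there is a map $u'\colon W_V\to\B^1_V$ whose pullback to $W$ is $u+a\varpi r$ for some $r\in\mcO(\widehat{\mcW})$. We have $u'=u(1+\varpi vr)$, and we put $v'=v(1+\varpi vr)^{-1}$. The pair $(u',v')$ defines a map $\widehat{\mcW}\to\widehat{\mcA}_a$ congruent modulo $\varpi$ to the \'etale map $(u,v)$. Hence
$$(u',v')=(u,v)\circ\phi$$
for an endomorphism $\phi$ of $\widehat{\mcW}$ congruent to the identity, which is then an automorphism. In particular $du'$ vanishes nowhere on $W$. For $V$ small it vanishes nowhere on $W_V$, so that $u'\colon W_V\to\B^1_V$ is \'etale.

\emph{Step 3: spreading out the model.} We have $C^+/\varpi=\varinjlim A_V/\varpi$, and \'etale algebras lift along surjections of rings. So, for $V$ small, there is an affine scheme $\mcW_V$ \'etale over $A_V[u,v]/(uv-a)$ and a quasi-compact open $\mcW_V^0$ of it, whose completions pull back to $\widehat{\mcW}$ and $\widehat{\mcW}^0$. Consider the points of $\Spec A_V/\varpi$ where the geometric fiber of $\mcW^0_V$ is connected with at most one singular point. They form a constructible set \cite[9.7]{ega} containing the image of $\Spec C^+/\varpi$. For $V$ small, this set is everything. By Lemma \ref{acyclic}, all geometric fibers of $(\widehat{\mcW}^0_V)^{\rig}\to V$ then have the rational cohomology of a point.

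Finally, $(W_V,u')$ and $(\widehat{\mcW}_V^{\rig},u)$ are qcqs \'etale $\B^1_V$-spaces, and $\phi$ identifies their pullbacks to $\bs$. By continuity this isomorphism descends to some $V$. The open subspace of $W_V$ corresponding to $\mcW_V^0$ is an elementary curve. Its image contains $y$, as $\phi$ does not affect specializations.
\end{proof}

\begin{prop}\label{pi0}
The pullback $q^*_{\et}$ on \'etale sheaves of sets has a left adjoint $\pi_0(-/S)$, which commutes with base change to any qcqs space. If $Y$ is elementary over $V$, then $\pi_0(Y/S)=V$. For any curve $Y$, the stalk $\pi_0(Y/S)_{\bs}$ is the set of connected components of $|Y|_{\bs}$, and it is finite.
\end{prop}

\begin{proof}
Let $h\colon Y\to V$ be elementary. We claim that $P\cong h_*h^*_{\et}P$ for every \'etale sheaf of sets $P$ on $V$. By continuity, we can replace $V$ by a strict localization. Then $P$ is a sheaf on the topological space $|V|$, and the sections of $h^*_{\et}P$ over $Y$ are those of its pullback to $|Y|$. Let $\sigma$ be such a section, and choose $y\in|Y|$ over the closed point. There is a unique $\tau\in P(V)$ whose pullback has the same germ as $\sigma$ at $y$. The two sections then agree on $|Y_y|$, which meets every fiber of $h$. These fibers are connected and the pullback of $P$ is constant on them, so $\sigma=h^*\tau$.

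Thus $P\mapsto q^*_{\et}P(Y)$ is corepresented by $V$. By Proposition \ref{elem}, elementary curves generate the \'etale sheaves of sets on $\B^1_S$ under colimits. So the left adjoint exists. It commutes with base change because it does so on elementary curves.

For the last claim we can assume $S=\bs$. The adjunction, applied to the skyscraper sheaf with value a set $A$ at the closed point, gives $\Hom(\pi_0(Y/S)_{\bs},A)=H^0(|Y|_{\bs},A)$. By Proposition \ref{elem}, $|Y|_{\bs}$ is a finite union of connected sets, and the claim follows.
\end{proof}

\begin{prop}\label{trees}
A quasi-compact open subspace of a tree-like curve is tree-like. Every curve has a finite open cover by tree-like curves.
\end{prop}

\begin{proof}
Let $Y$ be a curve.

\emph{Step 1: for $N\subset Y$ open and quasi-compact, the map $H^1(|Y|_{\bs},\Q)\to H^1(|N|_{\bs},\Q)$ is surjective.} The space $|Y|_{\bs}$ maps to $|\B^1_S|_{\bs}$ with discrete fibers, so it has Krull dimension at most one by Lemma \ref{acyclic}. The cohomological dimension of a spectral space is bounded by its Krull dimension \cite{scheiderer}, so $H^1(|Y|_{\bs},-)$ is right exact. Let $j$ be the inclusion of $|N|_{\bs}$. Each stalk of $Rj_*\Q$ is the cohomology of a chain, possibly empty. Hence $Rj_*\Q$ is a sheaf and is a quotient of $\Q$. This proves the claim, and with it the first assertion.

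\emph{Step 2: the dimension of $H^1(|Y|_{\bs},\Q)$ is finite, depends only on the center of $\bs$, and is a constructible function on $|S|$.} By Proposition \ref{elem} there is an \'etale hypercover $Y_\bullet\to Y$ by elementary curves. By Proposition \ref{pi0}, $V_\bullet=\pi_0(Y_\bullet/S)$ is a simplicial qcqs \'etale $S$-space. Proposition \ref{descent} gives
$$H^1(|Y|_{\bs},\Q)\cong H^1(V_\bullet(\bs),\Q).$$
The right hand side depends only on the finite sets $V_n(\bs)$ for $n\leq2$, which have bounded size, and on their face maps. The isomorphism class of this diagram is determined by finitely many conditions of the form ``there is a tuple of elements satisfying prescribed equalities and inequalities among themselves and their faces''. Since the diagonals of the $V_n$ are quasi-compact and open, each condition says that the center of $\bs$ lies in the image of a constructible subset of a product of the $V_n$ over $S$. Such an image is constructible.

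\emph{Step 3: conclusion.} Fix $y\in|Y|$ and let $N$ run through its quasi-compact open neighborhoods. Let $\Sigma_N\subset|S|$ be the locus where $H^1(|N|_{\bs},\Q)\neq0$. By the previous steps, these sets are constructible and decrease with $N$.

Let $\bs=\varprojlim V$ be the strict localization at any point of $S$. The intersection of the spaces $|N|_{\bs}$ is closed in $\varprojlim|Y_y\times_SV|$. So it is a cofiltered limit of closed subsets of qcqs \'etale $Y_y$-spaces, and it has no higher cohomology by Lemma \ref{chains}. Hence $\varinjlim_NH^1(|N|_{\bs},\Q)=0$. The terms are finite-dimensional and the transition maps are surjective, so one term vanishes. We deduce that $\bigcap\Sigma_N=\emptyset$. By compactness of the constructible topology, some $\Sigma_N$ is empty.
\end{proof}

\section{The maximal Artin quotient over a base}\label{artq}

We view \'etale sheaves of sets as a full subcategory of $\Sh(S)$. The symbol $f^*$ denotes the pullback of Nisnevich sheaves.

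\begin{lem}\label{sets}
Let $P$ be an \'etale sheaf of sets on $S$. For each henselian point $s\to S$, the Nisnevich stalk $P_s$ is $(P_{\bs})^{G_s}$. For each morphism $f\colon X\to S$, the map $f^*P\to f^*_{\et}P$ is invertible.
\end{lem}

\begin{proof}
Let $s'$ be the limit of the \'etale neighborhoods of $s$. By continuity, $P_s$ is the set of sections of the \'etale pullback of $P$ to $s'$. As $s'$ is henselian, its strict localization is a profinite Galois cover with group $G_{s'}$. So $P_s=(P_{\bs})^{G_{s'}}$. The field of $s'$ is separably closed in that of $s$, so $G_s\to G_{s'}$ is surjective. This proves the first claim, and the second follows by taking stalks.
\end{proof}

\begin{lem}\label{graph}
Let $S$ be qcqs and let $(U,Y'\to Y)$ be an excision square of curves with $Y$ tree-like. Its image under $\pi_0(-/S)$ is a pushout square in the $\infty$-category $\Sh(S)$.
\end{lem}

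\begin{proof}
A pushout of sheaves of sets in $\Sh(S)$ is $1$-truncated, being the sheafification of a presheaf of graphs. So we can check the claim on the stalk at a henselian point $s$. Let $\Delta$ be the finite bipartite graph with vertices $\pi_0|U|_{\bs}\sqcup\pi_0|Y'|_{\bs}$ and edges $\pi_0|U'|_{\bs}$. By Proposition \ref{descent} and the hypothesis on $Y$, there is an exact sequence
$$0\to H^0(|Y|_{\bs},\Q)\to H^0(|U|_{\bs},\Q)\oplus H^0(|Y'|_{\bs},\Q)\to H^0(|U'|_{\bs},\Q)\to0.$$
Hence $\Delta$ is a disjoint union of trees, indexed by $\pi_0|Y|_{\bs}$.

By Lemma \ref{sets} and Proposition \ref{pi0}, the stalk of the pushout at $s$ is the fixed subgraph $\Delta^{G_s}$, while the stalk of $\pi_0(Y/S)$ is the set of components of $\Delta$ stable under $G_s$. Consider such a component. The group preserves its center, which is a vertex or an edge. It also preserves the bipartition, so it fixes a vertex. The path between two fixed vertices is fixed. The fixed locus is therefore a non-empty subtree, and it is contractible.
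\end{proof}

For a curve $Y$, the unit of adjunction and Lemma \ref{sets} give a section of $q^*\pi_0(Y/S)$ over $Y$. For $F\in\Sh(S)$ it induces a natural map
$$\beta\colon\Map(\pi_0(Y/S),F)\to q^*F(Y).$$

\begin{prop}\label{key}
If $S$ is qcqs and $Y$ is tree-like, then $\beta$ is invertible for every $F$.
\end{prop}

\begin{proof}
Let $E_F$ be the sheafification, for the topology of open covers, of the presheaf $Y\mapsto\Map(\pi_0(Y/S),F)$ on curves. This sheafification commutes with restriction to the quasi-compact opens of a given curve. On those of a tree-like curve, the presheaf is already a sheaf, by Lemma \ref{graph} and Proposition \ref{trees}. So
\begin{equation}\label{EF}
E_F(Y)=\Map(\pi_0(Y/S),F)\qquad\text{for $Y$ tree-like.}
\end{equation}

We claim that $E_F$ sends every excision square $(U,e\colon Y'\to Y)$ of curves to a cartesian square. By descent for open covers, it suffices to show this after base change to all sufficiently small quasi-compact opens of $Y$. Over opens of $U$ it is clear. A point outside $U$ has a preimage in $Y'$. By Proposition \ref{trees}, this preimage has a tree-like neighborhood $N'$, and the point itself has a tree-like neighborhood inside $e(N')$. After base change to any quasi-compact open of the latter, we can assume that $Y$ is tree-like and that $Y'$ contains a tree-like open $N'$ surjecting onto $Y$. Then $Y'=N'\cup U'$, and $(U,N'\to Y)$ is an excision square of tree-like curves. Descent for this open cover of $Y'$, followed by \eqref{EF} and Lemma \ref{graph}, gives
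$$E_F(Y')\times_{E_F(U')}E_F(U)\cong E_F(N')\times_{E_F(N'\cap U')}E_F(U)\cong E_F(Y).$$
This proves the claim, so $E_F$ is a Nisnevich sheaf.

The identifications $\pi_0(\B^1_V/S)=V$ give a map $F\to q_*E_F$. We thus have maps
$$q^*F\xrightarrow{\ \alpha\ }E_F\xrightarrow{\ \beta\ }q^*F$$
which are natural in $F$. If $F$ is an \'etale sheaf of sets, then $E_F=q^*_{\et}F$ and both maps are invertible by Lemma \ref{sets}. This applies to representable sheaves. Since $q^*$ preserves colimits, $\beta\alpha$ is invertible for all $F$.

Let now $Y$ be tree-like. By \eqref{EF}, the functor $F\mapsto q^*F(Y)$ is a retract of $\Map(\pi_0(Y/S),-)$. It is therefore corepresented by a retract $P$ of $\pi_0(Y/S)$, and $\beta$ is induced by the map $P\to\pi_0(Y/S)$. As a retract, $P$ is again an \'etale sheaf of sets. Since $\beta$ is invertible on all such sheaves, $P\cong\pi_0(Y/S)$ by Yoneda's lemma.
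\end{proof}

From now on $S$ is arbitrary. We can prove the smooth base change theorem.

\begin{thm}\label{sbc}
Let $f\colon X\to S$ be a smooth morphism of rigid analytic spaces.
\begin{enumerate}[(i)]
\item The functor $f^*\colon\Sh(S)\to\Sh(X)$ has a left adjoint $f_\sharp$.
\item Let $g\colon T\to S$ be any morphism, and let $f',g'$ be the base changes of $f,g$. Then $f'_\sharp g'^*\cong g^*f_\sharp$. Equivalently, $f^*g_*\cong g'_*f'^*$.
\item We have $f_\sharp(E\times f^*F)\cong f_\sharp E\times F$ for all $E\in\Sh(X)$ and $F\in\Sh(S)$.
\item If $X=\B^1_S$ then $f^*$ is fully faithful.
\end{enumerate}
\end{thm}

\begin{proof}
Claims (i) and (ii) are formal for \'etale maps, and they are stable under composition. Claim (i) amounts to saying that $f^*$ preserves limits. For the projection $q$ over a qcqs base, this can be checked on sections over tree-like curves by Proposition \ref{trees}, and so follows from Proposition \ref{key}.

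In general, $\Sh(X)$ is generated under colimits by the qcqs \'etale $X$-spaces $Y$ which are \'etale over $\B^n_V$ for some qcqs open $V\subset S$. The structure map $h\colon Y\to S$ is a composition of \'etale maps and of projections $q$ over qcqs bases. So $F\mapsto f^*F(Y)=h^*F(Y)$ preserves limits, which proves (i).

Both sides of the exchange map $f'_\sharp g'^*\to g^*f_\sharp$ preserve colimits. Its value on a generator $Y$ as above is the value of the exchange map of $h$ on the final object. We are thus reduced to $f=q$ with $S$ qcqs, and we can evaluate on a tree-like curve $Y$. We must show that
$$\Map(g^*\pi_0(Y/S),F)\to f'^*F(Y\times_ST)$$
is invertible for $F\in\Sh(T)$. Both sides satisfy descent for open covers of $T$, so we can assume $T$ qcqs. Then $Y\times_ST$ is tree-like, and $g^*\pi_0(Y/S)=\pi_0(Y\times_ST/T)$ by Lemma \ref{sets} and Proposition \ref{pi0}. Proposition \ref{key} now proves (ii).

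Both sides of (iii) preserve colimits in $F$. If $F$ is represented by an \'etale map $j\colon V\to S$, the formula is obtained by applying $j_\sharp$ to (ii) with $g=j$.

Finally, let $X=\B^1_S$. Then $f_\sharp(*)=*$, by Proposition \ref{key} if $S$ is qcqs, and by (ii) in general. So $f_\sharp f^*F\cong F$ by (iii), which proves (iv).
\end{proof}

\begin{thm}\label{main}
The functor $\iota^*\colon\Sh(S)\to\RigH(S)$ is fully faithful and has a left adjoint $\Pi_S$, with $\Pi_S(X)=f_\sharp(*)$ for $f\colon X\to S$ smooth. The functor $\Pi_S$ preserves finite products and compact objects, and commutes with arbitrary base change. If $X$ is qcqs, then $\Pi_S(X)$ is compact.
\end{thm}

\begin{proof}
We first consider $\iota^*$ as a functor to all Nisnevich sheaves on $\RigSm/S$. Restriction to $\Et/X$ preserves colimits, and it sends $\iota^*V$ to $V\times_SX$ for $V$ \'etale over $S$. So the restriction of $\iota^*F$ to $\Et/X$ is $f^*F$. The case $X=S$ shows that $\iota^*$ is fully faithful. Theorem \ref{sbc}(iv), applied over each $X$, shows that $\iota^*F$ is already $\B^1$-invariant. By Theorem \ref{sbc}(i) we have
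$$\iota^*F(X)=\Map(f_\sharp(*),F).$$
As representable sheaves generate under colimits, $\iota^*$ has a left adjoint $\Pi_S$ with the stated values. It factors over the localization $\RigH(S)$, on which it is given by restriction.

Products of sheaves preserve colimits in each variable, so the compatibility with products can be checked on representable sheaves. The same holds for base change, where it is Theorem \ref{sbc}(ii). We have $\Pi_S(S)=*$. For $h\colon Y\to S$ smooth, parts (ii) and (iii) of that theorem give
$$\Pi_S(X\times_SY)\cong f_\sharp f^*h_\sharp(*)\cong f_\sharp(*)\times h_\sharp(*).$$
The functor $\Pi_S$ preserves compact objects because its right adjoint preserves colimits. A qcqs $X$ is compact because, on qcqs spaces, the sheaf condition involves only finite limits.
\end{proof}

\begin{cor}\label{coeff}
Let $\Lambda$ be a commutative ring spectrum. The functor
$$\iota^*\colon\Sh(S,\Lambda)\to\RigSH^{\eff}_{\Nis}(S,\Lambda)$$
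is fully faithful. It has a symmetric monoidal left adjoint $\Pi_{S,\Lambda}$, which commutes with arbitrary base change and sends the motive of $X$ to the free module $\Lambda[\Pi_S(X)]$. Thus $\omega_0=\iota^*\circ\Pi_{S,\Lambda}$ is left adjoint to the inclusion of Artin motives.
\end{cor}

\begin{proof}
Both functors in Theorem \ref{main} preserve colimits, and $\Pi_S$ is symmetric monoidal for the cartesian structures. We can therefore tensor the adjunction, its invertible counit and the base change isomorphisms with the presentable $\infty$-category of $\Lambda$-modules.
\end{proof}

\begin{rmk}
Passing to right adjoints, we see that Artin motives are stable in the effective category under all limits, under $g_*$ for every morphism $g$, and under $\underline{\Hom}(M,-)$ for every motive $M$. Explicitly, $g_*\iota^*\cong\iota^*g_*$ and $\underline{\Hom}(M,\iota^*F)\cong\iota^*\underline{\Hom}(\Pi_{S,\Lambda}M,F)$.
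\end{rmk}

\begin{rmk}
The results of this section also hold for hypersheaves. A map in an $\infty$-topos is $\infty$-connective if and only if it induces equivalences on mapping spaces to all truncated objects. So left adjoints between $\infty$-topoi preserve such maps, and right adjoints preserve hypercomplete objects. This applies to $f^*$ and $\iota^*$, and it suffices to compose their left adjoints with hypercompletion.
\end{rmk}

\section{Compatibility with Berkovich spaces}\label{berk}

Let $K$ be a complete field with a non-trivial valuation of rank one. Put $G=\Gal(K^{\mathrm{sep}}/K)$ and let $C$ be the completion of $K^{\mathrm{sep}}$. For $X$ qcqs over $K$, the space $|X|_{\Berk}$ is the maximal Hausdorff quotient of $|X|$. It is compact, and its points correspond to the points of rank one \cite[Chapter 8]{huber}.

\begin{prop}\label{stalks}
The following hold naturally in $X$.
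\begin{enumerate}[(i)]
\item If $X$ is smooth over $S$ and $\bs$ is a geometric point of $S$, then $\Pi_S(X)_{\bs}$ has the shape of $|X|_{\bs}$.
\item If $X$ is smooth and qcqs over $s=\Spa K$, then $\Pi_s(X)(s)$ has the shape of $|X_C|_{\Berk}^G$.
\item If $X$ is smooth over $s=\Spa C$, and is affinoid or proper, then $\Pi_s(X)(s)\cong\Sing|X|_{\Berk}$.
\end{enumerate}
\end{prop}

\begin{proof}
In (i) we can assume $S=\bs$ by base change. We then treat (i) and (ii) together. We write $s$ for the base, and $T(X)$ for $|X|_{\bs}$ or $|X_C|^G_{\Berk}$ respectively. Fix a truncated homotopy type $A$ and put $E(X)=\Gamma(T(X),A)$.

The presheaf $E$ is a Nisnevich sheaf. In case (i) this is Proposition \ref{descent}. In case (ii), consider an excision square. The map $T(Y')\to T(Y)$ of compact Hausdorff spaces is bijective over the complement of the closed subspace $T(U)$, whose preimage is $T(U')$. Indeed this holds before taking fixed points, hence also after. Push the constant sheaves of the four corners forward to $T(Y)$. By proper base change \cite[Corollary 7.3.1.18]{htt}, the resulting square is cartesian on stalks, hence cartesian.

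As $s$ is henselian, $F\mapsto F(s)$ is a stalk functor. Its right adjoint sends $A$ to the sheaf $V\mapsto\Map(V(s),A)$, which is the restriction $\iota_*E$ of $E$ to $\Et/s$. Therefore
$$\Map(\Pi_s(X)(s),A)\cong\iota^*\iota_*E(X),$$
and we must show that the counit $\iota^*\iota_*E\to E$ is invertible. It is a map of truncated sheaves under the constant sheaf $A$. So it suffices to compare the stalks at a henselian point $x=\Spa(L,L^+)$ of a smooth $X$. We can assume that $x$ is the limit of its qcqs \'etale neighborhoods $X_i$. Then $E_x=\Gamma(\varprojlim T(X_i),A)$.

In case (i), the stalk of the source is $A$ if $x$ is centered over the closed point of $s$, and is a point otherwise. Accordingly, $\varprojlim T(X_i)$ is a non-empty chain or is empty.

In case (ii), the stalk of the source is $A$ if $K$ is separably closed in $L$, and is a point otherwise. The limit of the spaces $|X_{i,C}|_{\Berk}$ is $\Spec(L\otimes_KK^{\mathrm{sep}})$, on which $G$ acts transitively. Accordingly, its fixed locus is a point or is empty. In both cases the stalks agree.

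In (iii), $X$ is an analytic domain in a smooth Berkovich space, so $|X|_{\Berk}$ has a basis of contractible opens \cite[Theorem 9.1 and Remark 9.7]{berk-contr}. Its singular complex then has its shape, and we conclude by (ii).
\end{proof}

Together with base change along $\bs\to S$ and along $\Spa L\to\Spa K$, this completes the proof of Theorem \ref{introA}.

\begin{rmk}
The category $\Sh(\Spa K)$ consists of the presheaves on finite transitive continuous $G$-sets. Over a field, the maximal Artin quotient of $X$ is thus the equivariant shape of $|X_C|_{\Berk}$, including the fixed loci of all open subgroups.
\end{rmk}

\section{Compatibility with \'etale descent}\label{etsec}

As in \cite{vezz}, the categories $\catD_{\et}(S,\Lambda)$ and $\RigDA^{\eff}_{\et}(S,\Lambda)$ are defined by means of \'etale hypersheaves on $\Et/S$ and $\RigSm/S$. We denote \'etale hypersheafification by $a_{\et}$.

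\begin{thm}\label{etale}
Let $S$ be any rigid analytic space and let $\Lambda$ be a $\Q$-algebra. The functor
$$\iota^*\colon\catD_{\et}(S,\Lambda)\to\RigDA^{\eff}_{\et}(S,\Lambda)$$
is fully faithful. It has the left adjoint $a_{\et}\Pi_{S,\Lambda}$, which is symmetric monoidal, preserves compact objects and commutes with arbitrary base change.
\end{thm}

\begin{proof}
We claim that $X\mapsto a_{\et}\Lambda[\Pi_S(X)]$ sends \'etale hypercovers to colimit diagrams. We can assume $\Lambda=\Q$, take the stalk at a geometric point $\bs$, and pass to linear duals. By Proposition \ref{stalks}(i) we obtain the presheaf $X\mapsto R\Gamma(|X|_{\bs},\Q)$, so the claim follows from Proposition \ref{descent}.

By adjunction, the Nisnevich functor $\iota^*$ of Corollary \ref{coeff} then sends \'etale hypersheaves to \'etale hypersheaves. So the \'etale functor $\iota^*$ is its restriction. It is therefore fully faithful, with the stated left adjoint. Since the right adjoints commute, this left adjoint is the functor induced by $\Pi_{S,\Lambda}$ on the \'etale localizations. These localizations are symmetric monoidal and commute with pullbacks, so the two compatibilities descend. Compact objects are preserved as $\iota^*$ preserves colimits.
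\end{proof}

By uniqueness of adjoints, for $S=\Spa K$ we recover the Galois-equivariant realization of \cite{vezz}. We finally show that the restriction on the coefficients cannot be dropped.

\begin{prop}\label{sharp}
Let $C$ be algebraically closed with residual characteristic exponent $p$, and let $\Lambda$ be a $\Z[1/p]$-algebra. The functor $\iota^*\colon\catD(\Lambda)\to\RigDA^{\eff}_{\et}(C,\Lambda)$ has a left adjoint if and only if $\Lambda$ is the product of a $\Q$-algebra and a ring killed by a positive integer.
\end{prop}

\begin{proof}
Let $X$ be a smooth affinoid over $C$ and let $n$ be prime to $p$. We recall from \cite[Sections 2.8 and 6.1]{huber} and \cite{dJ-vdP} that $X$ has finite cohomological dimension for $n$-torsion \'etale sheaves. Moreover, the groups $H^i_{\et}(X,\Z/n)$ are finite, and they do not change if $X$ is replaced by $X\times\B^1$.

Suppose that $\Lambda$ is killed by $n$, which we can take prime to $p$. These facts imply that $R\Gamma_{\et}(X,M)\cong R\Gamma_{\et}(X,\Z/n)\otimes^{\mathbb{L}}_{\Z/n}M$ for every complex $M$, and that the first factor is perfect. So constant hypersheaves are $\B^1$-invariant, and their formation preserves limits. Together with Theorem \ref{etale}, this proves that the condition is sufficient.

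Conversely, let $\Lambda$ be arbitrary and let $M$ be a $\Lambda$-module. The kernel and the cokernel of $M\to M\otimes\Q$ are filtered colimits of finite groups of order prime to $p$. By the facts above and Theorem \ref{etale}, the constant hypersheaf $M$ is $\B^1$-invariant. So, if $\iota^*$ has a left adjoint, the functor $M\mapsto H^1_{\et}(\T,M)$ preserves products, where $\T$ is the circle $\{|t|=1\}$ over $C$. Its values are torsion groups. Indeed,
$$H^1_{\et}(\T,M)\otimes\Q=H^1_{\et}(\T,M\otimes\Q)=0$$
by Theorem \ref{etale}, since $\Pi(\T)$ is a point by Proposition \ref{key}.

For $n$ prime to $p$, the map $t\mapsto t^n$ is a connected $\Z/n$-cover of $\T$. It gives an injection of $\Lambda/n=\Hom(\Z/n,\Lambda/n)$ in $H^1_{\et}(\T,\Lambda/n)$. Hence $\prod_n\Lambda/n$ is a torsion group. This means that some integer $N\geq1$ lies in $n\Lambda$ for all $n$ prime to $p$, and so for all $n\geq1$. Write $N=N^2x$. Then $\varepsilon=Nx$ is idempotent, and $N$ kills $(1-\varepsilon)\Lambda$. In $\varepsilon\Lambda$, the element $N$ is a unit divisible by every positive integer, so $\varepsilon\Lambda$ is a $\Q$-algebra.
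\end{proof}

\begin{rmk}
The same covers show that $X\mapsto\Sing|X|_{\Berk}$ does not satisfy \'etale descent. The space $|\T|_{\Berk}$ is contractible, while the \v{C}ech nerve of $t\mapsto t^n$ has the classifying space of $\Z/n$ as its homotopy colimit. The \'etale descent asserted in \cite[Section 2]{vezz} for spaces and for arbitrary rings should therefore be read with rational coefficients, which is the case used in \cite[Theorem 1.2]{vezz}. None of our proofs relies on it.
\end{rmk}

\end{document}
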